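\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\Ep}[2]{\mathbb{E}_{{#1}}\left[{#2}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\test}{\textnormal{test}}
\newcommand{\iidsim}{\stackrel{\textnormal{iid}}{\sim}}

\title{A short proof of sharp coverage bounds\\ for hierarchical conformal prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the coverage theorem of Lee, Barber, and Willett for hierarchical conformal prediction. Earlier proofs compare the method's threshold with auxiliary quantiles computed from all the groups, including the unobserved one. Here no such quantile is needed. Each group is left out in turn; the smallest of the resulting thresholds gives the lower bound on coverage, and the largest gives the upper bound. Under the original assumptions, the argument also reduces the bound on overcoverage from $2/(K_1+1)$ to the sharp value $1/(K_1+1)$, where $K_1$ is the number of calibration groups. The second-moment coverage theorem for repeated measurements follows in the same way, again with half the error term.
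\end{abstract}

\section{Introduction}
Suppose we wish to use labeled data to build a set $\Ch(X_{\test})$ that contains the response $Y_{\test}$ of a new observation with probability close to $1-\alpha$. With $n$ calibration points exchangeable with the test point, split conformal prediction achieves
\begin{equation}\label{eqn:classical}
1-\alpha\leq \PP{Y_{\test}\in\Ch(X_{\test})}\leq 1-\alpha+\frac{1}{n+1},
\end{equation}
where the upper bound requires scores without ties \citep{vovk2005,lei2018}. The reason is that the rank of the test score is uniform.

When the data arrive in groups, such as patients within hospitals, that rank need not be uniform. For this setting, \citet{lee2023} introduced hierarchical conformal prediction (HCP). Their main theorem places its coverage between $1-\alpha$ and $1-\alpha+2/(K_1+1)$, for $K_1$ calibration groups. In this work, we derive both bounds directly from the definition of the method, and find that~\eqref{eqn:classical} holds as written with $n=K_1$.

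\subsection{Problem setting: grouped data}

\paragraph{Groups and the test point.}
There are $K+1$ groups $\tilde Z_k=(Z_{k,1},\dots,Z_{k,N_k})$, with finite, possibly random sizes $N_k\geq1$ and entries $Z_{k,i}=(X_{k,i},Y_{k,i})\in\mathcal X\times\mathcal Y$. The first $K$ groups are observed, and the test point is $(X_{\test},Y_{\test})=Z_{K+1,1}$. Throughout, $\alpha\in(0,1)$.

\begin{definition}[Hierarchical exchangeability; \citealp{lee2023}]\label{def:exch}
The groups are \emph{hierarchically exchangeable} if the law of $(\tilde Z_1,\dots,\tilde Z_{K+1})$ has two properties:
\begin{enumerate}
\item[(a)] it is preserved by every permutation of the groups;
\item[(b)] conditionally on any event $\{N_k=n\}$ of positive probability, it is preserved by every permutation of the $n$ entries of group $k$.
\end{enumerate}
\end{definition}

\paragraph{Contributions.}
We give a self-contained proof of Theorem~1 of \citet{lee2023}, with a sharp upper bound. It combines a standard averaging identity with two deterministic inequalities, each proved in one display (Proposition~\ref{prop:extremes}). The same inequalities yield their Theorem~2, on second-moment coverage.

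\subsection{Related work}
Conformal methods for grouped data were developed by \citet{dunn2023}, on whose work HCP builds. \citet{dobriban2023} treat hierarchical data within a general theory of group symmetries. \citet{mallick2026} extend HCP to a partly observed test group, and use the bound $2/(K_1+1)$ as their benchmark.

The shortest earlier route to the lower bound that we know is the proof of conformal risk control \citep{angelopoulos2024}, with the fraction of uncovered points in a group as the loss. Like the proof of \citet{lee2023}, it passes through a threshold computed from the full sample. Section~\ref{sec:comparison} compares these arguments with ours.

Writing the test error as an expected average of leave-one-out errors is standard. It is explicit in \citet[Theorem~1]{angelopoulos2026} and \citet[Section~3.2]{bai2026}; the former, which is closest to our approach, bounds that average on one side by comparison with a full-sample threshold. Averaging within the test group is taken from \citet{lee2023}. Choosing an extreme index is also a familiar way to bound weighted ranks, as in \citet[Lemma~A1]{harrison2012}. Our contribution is to apply this device to the leave-one-out thresholds themselves, in both directions. We are not aware of an earlier statement of the resulting sharp bound for HCP.

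\subsection{Outline}
Section~\ref{sec:HCP} states the coverage theorem and proves the inequalities behind it. Section~\ref{sec:HCP2} treats repeated measurements, and Section~\ref{sec:discussion} concludes. The averaging steps that complete the proofs are in the Appendix.

\section{Marginal coverage with hierarchical data}\label{sec:HCP}

\subsection{Background: the HCP method}
A score function $s:\mathcal X\times\mathcal Y\to\R$ is fitted on groups $1,\dots,K_0$, and the other $K_1=K-K_0$ observed groups are used for calibration. Let $I=\{K_0+1,\dots,K+1\}$ index the calibration and test groups, and for $k\in I$ let
\[F_k(t)=\frac1{N_k}\sum_{i=1}^{N_k}\mathbf 1\{s(Z_{k,i})\leq t\}.\]
HCP returns $\Ch(x)=\{y:s(x,y)\leq T\}$. Here $T$ is the $(1-\alpha)$-quantile of the distribution that spreads mass $1/(K_1+1)$ evenly over the scores of each calibration group and puts the remaining mass at $+\infty$. That is,
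\begin{equation}\label{eqn:HCP}
T=\inf\Big\{t\in\R:\sum_{k=K_0+1}^{K}F_k(t)\geq(K_1+1)(1-\alpha)\Big\},
\end{equation}
with $\inf\varnothing=+\infty$.

\subsection{Proposed argument: the two extreme thresholds}

\begin{theorem}[Sharp marginal coverage for HCP]\label{thm:HCP}
Under hierarchical exchangeability, HCP satisfies
\[\PP{Y_{\test}\in\Ch(X_{\test})}\geq1-\alpha.\]
If, almost surely, no two groups in $I$ have a score in common,\footnote{Ties within a group are allowed, as in \citet{lee2023}. For $K_1\geq2$ it is enough, by exchangeability, to exclude ties between calibration groups. For $K_1\leq 1$ their bounds on overcoverage are vacuous.} then also
\[\PP{Y_{\test}\in\Ch(X_{\test})}\leq1-\alpha+\frac1{K_1+1}.\]
\end{theorem}

The idea is to let each group $k\in I$ act as the test group. If $T_k$ is the HCP threshold computed from the other groups in $I$, then $F_k(T_k)$ is the fraction of group $k$ that is covered. By symmetry, each of these fractions has expectation equal to the coverage probability (Appendix~\ref{app:HCP}). So it suffices to bound their sum. Below, $F(t-)$ denotes a left limit, and $F(t)=F(t-)=1$ at $t=+\infty$.

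\begin{proposition}\label{prop:extremes}
Let $(F_k)$ be any family of $m\geq1$ distribution functions on $\R$, let $0<c<m$, and put
\begin{equation}\label{eqn:Tk}
T_k=\inf\Big\{t\in\R:\sum_{j\neq k}F_j(t)\geq c\Big\}\in\R\cup\{+\infty\}.
\end{equation}
Then
\[\sum_kF_k(T_k)\geq c\qquad\text{and}\qquad\sum_kF_k(T_k-)\leq c+1.\]
\end{proposition}
\begin{proof}
Let $T_a$ be the smallest threshold and $T_b$ the largest. If $T_a=+\infty$, the first sum equals $m$. Otherwise, by monotonicity and right-continuity,
\[\sum_kF_k(T_k)\ \geq\ \sum_{k\neq a}F_k(T_a)\ \geq\ c.\]
For the second sum, $\sum_{k\neq b}F_k(t)<c$ for every $t<T_b$, and so
\[\sum_kF_k(T_k-)\ \leq\ 1+\sum_{k\neq b}F_k(T_b-)\ \leq\ 1+c.\qedhere\]
\end{proof}

For HCP, a finite $T_k$ is a score from a group other than $k$. The two sums are therefore equal when no two groups share a score.

\begin{remark}[Sharpness]
With groups of size one and i.i.d.\ continuous scores, the test rank is uniform and the coverage is $\lceil c\rceil/(K_1+1)$, where $c=(K_1+1)(1-\alpha)$. As $c$ approaches an integer from above, the excess over $1-\alpha$ tends to $1/(K_1+1)$. Hence, for each $K_1$, no smaller error term holds for all $\alpha$.
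\end{remark}

\subsection{Comparison with earlier proofs}\label{sec:comparison}
Let $q_\beta$ be the $\beta$-quantile of $\frac1{K_1+1}\sum_{k\in I}F_k$, a mixture that includes the test group. Besides averaging within and across groups, which we also do, the proof of \citet{lee2023} has the following steps:
\begin{itemize}
\item introduce $q_\beta$ and check that it is invariant under both kinds of permutation;
\item bound the mass of $(-\infty,q_\beta]$ from below, using a weighted quantile lemma;
\item bound that mass from above, by controlling the atom at $q_\beta$;
\item show that $T$ lies between $q_{1-\alpha}$ and $q_{1-\alpha+1/(K_1+1)}$.
\end{itemize}
Proposition~\ref{prop:extremes} replaces all four. Each of the last two steps costs $1/(K_1+1)$, which explains the original constant~2. In our proof the atom costs nothing, since it never belongs to the group being evaluated.

The risk control proof \citep[Theorem~1]{angelopoulos2024}, applied to the losses $1-F_k$, also introduces $q_{1-\alpha}$ and compares it with $T$. That proof is already short, so for the lower bound alone our saving is modest: the auxiliary threshold and the comparison disappear. The larger saving is in the upper bound, which becomes the mirror image of the lower bound. The corresponding risk control result \citep[Theorem~2]{angelopoulos2024} has a separate proof, assumes i.i.d.\ losses, and again has the constant~2.

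\section{Second-moment coverage with repeated measurements}\label{sec:HCP2}

\subsection{Background: the \texorpdfstring{HCP$^2$}{HCP2} method}
Now suppose the groups are i.i.d., with $Z_{k,i}=(X_k,Y_{k,i})$ and
\begin{equation}\label{eqn:repeated}
X_k\sim P_X,\qquad N_k\mid X_k\sim P_{N|X},\qquad Y_{k,1},\dots,Y_{k,N_k}\mid(X_k,N_k)\iidsim P_{Y|X}.
\end{equation}
Assume $p=\PP{N_1\geq2}>0$, and write $P_X^{\geq2}$ for the law of $X_1$ given $N_1\geq2$. Let $S$ index the calibration groups with $N_k\geq2$. For any group of size at least two, let
\[G_k(t)=\binom{N_k}2^{-1}\sum_{i<i'}\mathbf 1\big\{\min\{s(Z_{k,i}),s(Z_{k,i'})\}\leq t\big\}.\]
The HCP$^2$ method of \citet{lee2023} returns $\Ch(x)=\{y:s(x,y)\leq T\}$ with
\begin{equation}\label{eqn:HCP2}
T=\inf\Big\{t\in\R:\sum_{k\in S}G_k(t)\geq(|S|+1)(1-\alpha^2)\Big\}.
\end{equation}
(This agrees with their formula in terms of order statistics: once a group is sorted, its $i$th score comes first in exactly $N_k-i$ pairs.) Given the observed data $\mathcal D=(\tilde Z_1,\dots,\tilde Z_K)$, the miscoverage rate at $x$ is
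\[\alpha_{\mathcal D}(x)=P_{Y|X=x}\big(\mathcal Y\setminus\Ch(x)\big).\]

\subsection{The same argument for pairs}
The square $\alpha_{\mathcal D}(x)^2$ is the probability that two independent responses at $x$ are both missed, or equivalently that the smaller of their scores exceeds $T$. This observation of \citet{lee2023} lets us apply Proposition~\ref{prop:extremes} to the functions $G_k$.

\begin{theorem}[Second-moment bounds for HCP$^2$]\label{thm:HCP2}
Under the model~\eqref{eqn:repeated}, with $X_{\test}\sim P_X^{\geq2}$ independent of $\mathcal D$, HCP$^2$ satisfies
\[\EE{\alpha_{\mathcal D}(X_{\test})^2}\leq\alpha^2.\]
If, almost surely, no two groups in $I$ have a score in common, then also
\[\EE{\alpha_{\mathcal D}(X_{\test})^2}\geq\alpha^2-\frac1{(K_1+1)p}.\]
\end{theorem}
\noindent The error term in \citet[Theorem~2]{lee2023} is twice as large.

\section{Discussion}\label{sec:discussion}
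We have shown that HCP obeys the classical bounds~\eqref{eqn:classical}, with groups counted in place of points. Neither unequal group sizes nor dependence within groups weakens them.

Proposition~\ref{prop:extremes} holds for arbitrary distribution functions, so it also bears on whether the constant~2 in conformal risk control can be improved, a question raised in Section~2.3 of the revised arXiv version of \citet{angelopoulos2024}. Suppose the losses $L_1,\dots,L_{n+1}:\R\to[0,1]$ are i.i.d., nonincreasing and right-continuous, and jump at any given point with probability zero. Suppose in addition that they tend to $1$ at $-\infty$ and to $0$ at $+\infty$. With $F_k=1-L_k$ and $c=(n+1)(1-\alpha)$, the risk control threshold is $T_{n+1}$. Since $T_k$ is independent of $F_k$, we have $F_k(T_k)=F_k(T_k-)$ almost surely. Taking expectations in Proposition~\ref{prop:extremes} then gives $\EE{L_{n+1}(T_{n+1})}\geq\alpha-1/(n+1)$, so for such losses the constant is~1.

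It would be interesting to know whether a similar argument sharpens the upper bound of \citet{mallick2026}. There the threshold also uses some scores from the test group, so Proposition~\ref{prop:extremes} does not apply as stated.

\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:HCP}}\label{app:HCP}
Define $T_k$ by~\eqref{eqn:Tk} for the family $(F_k)_{k\in I}$, with $m=K_1+1$ and $c=m(1-\alpha)$. By~\eqref{eqn:HCP}, $T=T_{K+1}$.

\paragraph{Averaging.}
Permuting the entries of the test group changes neither $s$ nor $T$. By Definition~\ref{def:exch}(b), all its entries are therefore equally likely to be covered, given $N_{K+1}$. Thus the coverage probability equals $\EE{F_{K+1}(T_{K+1})}$. Swapping groups $k\in I$ and $K+1$ leaves $s$ unchanged and turns $F_{K+1}(T_{K+1})$ into $F_k(T_k)$. By Definition~\ref{def:exch}(a),
\begin{equation}\label{eqn:average}
\PP{Y_{\test}\in\Ch(X_{\test})}=\frac1m\,\EE{\sum_{k\in I}F_k(T_k)}.
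\end{equation}

\paragraph{The two bounds.}
By Proposition~\ref{prop:extremes}, \eqref{eqn:average} is at least $c/m=1-\alpha$. A finite $T_k$ is a jump point of the step function $\sum_{j\neq k}F_j$, and hence a score of another group. If no two groups share a score, then $F_k(T_k)=F_k(T_k-)$ for all $k$, and so~\eqref{eqn:average} is at most $(c+1)/m=1-\alpha+1/(K_1+1)$.\qed

\subsection{Proof of Theorem~\ref{thm:HCP2}}
Draw group $K+1$ from~\eqref{eqn:repeated} conditioned on $N_{K+1}\geq2$, independently of $\mathcal D$, and take $X_{\test}=X_{K+1}$. Since $p>0$, this conditioning preserves the assumption on ties. Given $\mathcal D$ and $X_{K+1}$, the first two responses of this group are i.i.d.\ from $P_{Y|X}$, so
\begin{equation}\label{eqn:pair}
1-\EE{\alpha_{\mathcal D}(X_{\test})^2}=\PP{\min\{s(Z_{K+1,1}),s(Z_{K+1,2})\}\leq T}.
\end{equation}
Let $J=S\cup\{K+1\}$. Define $T_k$ by~\eqref{eqn:Tk} for the family $(G_k)_{k\in J}$, with $m=|S|+1$ and $c=m(1-\alpha^2)$. By~\eqref{eqn:HCP2}, $T=T_{K+1}$; this includes the case $S=\varnothing$, where $T=+\infty$.

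\paragraph{Averaging.}
Given $N_{K+1}$, any pair of entries of the test group can be permuted into positions $1,2$ without changing $s$, $T$, or the law of the data. Thus~\eqref{eqn:pair} equals $\EE{G_{K+1}(T_{K+1})}$. Given $S$ and the training groups, the groups in $J$ are i.i.d., so swapping groups as before gives
\begin{equation}\label{eqn:average2}
1-\EE{\alpha_{\mathcal D}(X_{\test})^2}=\EE{\frac1{|S|+1}\sum_{k\in J}G_k(T_k)}.
\end{equation}

\paragraph{The two bounds.}
By Proposition~\ref{prop:extremes}, \eqref{eqn:average2} is at least $1-\alpha^2$. Each $G_j$ is a step function that jumps only at scores of group $j$. If no two groups share a score, we again have $G_k(T_k)=G_k(T_k-)$, and so~\eqref{eqn:average2} is at most $1-\alpha^2+\EE{1/(|S|+1)}$. Finally, $|S|$ is binomial with parameters $K_1$ and $p$, whence
\[\EE{\frac1{|S|+1}}=\frac1{(K_1+1)p}\sum_{r=0}^{K_1}\binom{K_1+1}{r+1}p^{r+1}(1-p)^{K_1-r}\leq\frac1{(K_1+1)p}.\]
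This proves the second bound.\qed

\end{document}
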